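\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,cite}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bpsi}{{\boldsymbol{\psi}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\thh}{th}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Second-order corrections: a short proof]
{A short proof of the second-order correction to mean field evolution
of weakly interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the global Fock space estimate of Grillakis,
Machedon and Margetis, for Bosons with a repulsive cut-off Coulomb
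interaction and any symmetric, square integrable initial pair excitation
kernel. The correction to the mean field is written as a Gaussian vector.
Differentiating its norm gives both global existence and exponential decay
of its components. The error terms are then estimated one component at a
time, without normal ordering. The original bound $C\sqrt{(1+t)/N}$ improves
to $C(N^{-1/2}\log(1+t)+N^{-1}\sqrt t)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a Bose-Einstein condensate, such as those produced in \cite{And,Dav},
most atoms share a single one-particle state. For $N$ weakly interacting
Bosons, this state evolves by the Hartree equation in the limit $N\to\infty$;
see, e.g., \cite{hepp,G-V,E-Y,Rod-S}. To approximate the many-body state
{\em in norm}, one must also follow the particles that leave the condensate
in pairs, an idea that goes back to Wu \cite{wu}.

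Grillakis, Machedon and Margetis derived an equation for these pairs in
\cite{GMM1}, which we call paper I. In \cite{GMM2}, which we call paper II,
they solved it globally for a repulsive cut-off Coulomb potential and bounded
the error of the approximation by $C\sqrt{(1+t)/N}$. Our purpose is to give a
simpler proof of that theorem. No result of papers I and II is assumed.

Later work simplified parts of the argument in other settings. Grillakis and
Machedon \cite{GM1,GM2} rewrote the pair equation as a Riccati equation and
as a linear system; the errors in \cite{GM1}, and in Kuz \cite{Kuz}, are still
expanded and estimated term by term. Nam and Napi\'orkowski \cite{NN} replaced
this expansion by moment bounds for quasi-free states. Nam, Rademacher and
Soffer \cite{NRS} obtained an estimate that is uniform in time. These estimates
concern bounded potentials, and their long-time forms rest on $L^\infty$ decay
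of the Hartree solution. Lewin, Nam and Schlein \cite{LNS} allow Coulomb
singularities, which they control by the kinetic energy, and prove convergence
at fixed times. For a confined gas, see \cite{BBM}. In paper II the potential
is singular, the pairs may have infinite kinetic energy, and the bound grows
only like $\sqrt t$.

{\bf Fock space and mean field.}
Let $\F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$
and inner product linear in the first argument. The component of $\psi\in\F$
in $L^2_s(\R^{3n})$ is $\psi_n$, and $\psi$ is called {\em finite} if only
finitely many components are nonzero. As usual $[a_x,a_y^*]=\delta(x-y)$,
$a(f)=\int f(x)a_x\,dx$ and $a^*(f)=\int f(x)a^*_x\,dx$. The Hamiltonian is
\[
H_N:=H_0-\frac1N V
=\int a_x^*\Delta a_x\,dx-\frac1{2N}\int v(x-y)a_x^*a_y^*a_xa_y\,dx\,dy~.
\]
On the $n$th component, $H_0$ is the Laplacian of $\R^{3n}$ and $V$ is
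multiplication by $\sum_{i<j}v(x_i-x_j)$. Our potential satisfies
$|v(x)|\le C/|x|$, so $H_N$ is self-adjoint there with domain $H^2$, by
Hardy's inequality and the Kato-Rellich theorem.

We identify kernels with operators on $L^2(\R^3)$. Products of kernels are
compositions, $\ov b$ and $b^T$ are the conjugate and transposed kernels, and
$\|b\|_{op}$ is the operator norm. For a bounded operator $b$ and a symmetric
kernel $z\in L^2(\R^6)$, put
\[
d\Gamma(b):=\int b(x,y)a_x^*a_y\,dx\,dy~,\qquad
P(z):=\frac12\int z(x,y)a_x^*a_y^*\,dx\,dy~.
\]
Directly from the definitions,
\begin{equation}\label{quad}
\begin{gathered}
\|d\Gamma(b)\psi_n\|\le n\|b\|_{op}\|\psi_n\|~,\\
\|P(z)\psi_n\|,\ \|P(z)^*\psi_n\|\le (n+1)\|z\|_{L^2}\|\psi_n\|~.
\end{gathered}
\end{equation}
The approximate state is $e^{-\sqrt N A(\phi)}e^{-B(k)}\Omega$, where
\[
A(\phi):=a(\ov\phi)-a^*(\phi)~,\qquad B(k):=P(\ov k)^*-P(\ov k)~.
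\]
Finite vectors are analytic for $A$ and $B$. Hence their closures are
skew-adjoint, by Nelson's theorem, and the exponentials are unitary. The
function $\phi$ solves the Hartree equation
\begin{equation}\label{hartree}
i\phi_t+\Delta\phi-(v*|\phi|^2)\phi=0~,\qquad \phi(0)=\phi_0~.
\end{equation}

{\bf Main results of papers I and II.}
For a symmetric $k\in L^2(\R^6)$, let
\begin{align*}
&u:=\sh(k)=k+\tfrac1{3!}k\ov kk+\dots~,\qquad
1+p:=\ch(k)=1+\tfrac1{2!}k\ov k+\dots~,\\
&m(t,x,y):=-v(x-y)\ov\phi(t,x)\ov\phi(t,y)~,\\
&w(t,x,y):=(v*|\phi|^2)(t,x)\delta(x-y)+v(x-y)\ov\phi(t,x)\phi(t,y)~,\\
&g:=-\Delta+w~,\qquad S(u):=iu_t+gu+ug^T~,\qquad W(p):=ip_t+[g,p]~.
\end{align*}
Derivatives of kernels are taken in the sense of distributions. Paper I
reduces the Fock space estimate to three conditions:
\begin{enumerate}
\item[(i)] The kernel $k(t)\in L^2(\R^6)$ is symmetric and solves
\begin{equation}\label{pair}
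S(u)-(1+p)m=\big(W(p)+u\ov m\big)(1+p)^{-1}u~.
\end{equation}
\item[(ii)] The cubic and quartic errors
\[
f_3(t):=\|e^B[A,V]e^{-B}\Omega\|_\F~,\qquad
f_4(t):=\|e^BVe^{-B}\Omega\|_\F
\]
are locally integrable.
\item[(iii)] The trace of
\[
d(t):=S(u)\ov u-W(p)(1+p)-u\ov m(1+p)-(1+p)m\ov u
\]
is locally integrable.
\end{enumerate}
The main theorem of paper II states that, for data as in Theorem~\ref{main}
below with $\phi_0$ sufficiently smooth, (i)--(iii) hold globally and the
left-hand side of \eqref{est} is at most $C(1+t)^{1/2}/\sqrt N$.

{\bf Main result of this paper.}
We prove that theorem in the following, somewhat stronger, form.

\begin{theorem}\label{main}
Let $v(x)=\chi(|x|)/|x|$, where $\chi\ge0$ is smooth, compactly supported and
nonincreasing on $[0,\infty)$. Let $\phi_0\in H^2(\R^3)$ with
$x\phi_0\in L^2$, let $k_0\in L^2(\R^6)$ be symmetric, and put
$\bpsi_0:=e^{-\sqrt NA(\phi_0)}e^{-B(k_0)}\Omega$. Then there is a kernel
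$k(t)$ with $k(0)=k_0$ for which {\rm(i)--(iii)} hold on $[0,\infty)$.
Moreover, there are real functions $\chi_0,\chi_1$ such that, for all $t\ge0$
and $N\ge1$,
\begin{multline}\label{est}
\big\|e^{-\sqrt NA(\phi(t))}e^{-B(k(t))}
e^{-i\int_0^t(N\chi_0+\chi_1)ds}\,\Omega-e^{itH_N}\bpsi_0\big\|_\F\\
\le\int_0^t\Big(\frac{f_3(s)}{\sqrt N}+\frac{f_4(s)}N\Big)ds
\le C\Big(\frac{\log(1+t)}{\sqrt N}+\frac{\sqrt t}N\Big)~.
\end{multline}
The constant $C$ depends only on $v$, $\phi_0$ and $\|k_0\|_{L^2}$.
\end{theorem}

\begin{remark}
We normalize $A$ and $B$ as in paper I and in section 6 of paper II. The form
of $\bpsi_0$ is dictated by \eqref{est} at $t=0$. In papers I and II the last
term of $w$ is printed with $x$ and $y$ interchanged. The order used here is
the one that matches $B$ and $m$; it agrees with \cite{GM1,GM2}, whose kernel
is our $\ov k$. The proof of (i)--(iii) applies to either order.
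\end{remark}

The proof works with the single vector $e^{-B}\Omega$ and never conjugates an
operator by $e^B$. This vector is a multiple of the Gaussian
$e^{P(\ov\zeta)}\Omega$, where $\zeta=\ch(k)^{-1}\sh(k)$. Two observations do
most of the work. First, the norm of the Gaussian controls $\|\zeta\|_{L^2}$
and keeps $\|\zeta\|_{op}$ away from $1$, and its logarithmic derivative is
just $\frac12\Im\tr(m\ov\zeta)$. One calculation therefore gives global
existence, the phase $\chi_1$, and exponential decay of the components of
$e^{-B}\Omega$, uniformly in time. Second, each component solves a {\em free}
Schr\"odinger equation with a source in $L^1L^2$, so Kato smoothing bounds
$Ve^{-B}\Omega$ directly.

This removes the contour integral reduction of \eqref{pair}, the symplectic
Lie algebra, and the expansions of $e^B[A,V]e^{-B}$ and $e^BVe^{-B}$. In
contrast with the later proofs, we need no $L^\infty$ decay of $\phi$, no
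kinetic energy bound for the pairs, no Wick theorem, and no existence theory
for time-dependent quadratic Hamiltonians.

The separate tools are known. Section~\ref{pseudo} is a condensed form of the
pseudoconformal argument of paper II, iterated once more; the identity behind
it is due to Ginibre and Velo \cite{G-V2}. A Riccati equation for pairs
appears in \cite{wu}. The variable $\zeta$, and the equivalence of its
equation with \eqref{pair}, come from \cite{GM1,GM2}. The formulas for Gaussian
vectors, including their norm and their motion under quadratic Hamiltonians,
are classical; see \cite{Berezin,Folland,DS}. Bounding errors by powers of the
particle number is standard \cite{Rod-S,LNS,NN}. Smoothing is applied to $u$
and $p$ in paper I, and to the many-body Coulomb problem by Fr\"ohlich,
Knowles and Schwarz \cite{FKS}. Our contribution is to combine these tools
through the two observations above. Apart from textbook facts, we quote only
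well-posedness of \eqref{hartree} and the free estimate \eqref{kato}.

Section~\ref{pseudo} gives the decay of $m$ and $w$. Section~\ref{apr}
contains the a priori estimate, and section~\ref{exist} deduces (i) and (iii)
from it. The error terms are bounded in section~\ref{er}. In
section~\ref{expb} we identify $e^{-B}\Omega$ with the normalized Gaussian and
obtain (ii) and \eqref{est}.

\section{Pseudoconformal estimate for the Hartree equation}
\label{pseudo}

This section shows that the coefficients of \eqref{pair} are integrable in
time. By the standard theory \cite{G-V2,Caz}, under our assumptions
\eqref{hartree} has a unique solution
$\phi\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$; its $L^2$ norm is
constant, and $x\phi\in C([0,\infty);L^2)$. Set
\[
\rho:=|\phi|^2~,\quad j:=2\Im(\ov\phi\nabla\phi)~,\quad U:=v*\rho~,\quad
I(t):=\int U\rho\,dx\ge0~.
\]
Since $\rho_t+\nabla\cdot j=0$, we have $\dot I=2\int\nabla U\cdot j\,dx$.

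The operator $J:=x+2it\nabla$ commutes with $i\partial_t+\Delta$, so
\[
(i\partial_t+\Delta)J\phi=UJ\phi+2it\phi\nabla U~.
\]
The right-hand side is continuous in $L^2$, because $v\in L^2$ and $\rho$ is
continuous in $H^1$. Hence
\[
\frac d{dt}\|J\phi\|_{L^2}^2=4t\int\nabla U\cdot(x\rho-tj)\,dx
=4t\int\rho\,x\cdot\nabla U\,dx-2t^2\dot I~.
\]
Symmetrizing, and using $x\cdot\nabla v=\chi'-v\le-v$, we find
\[
2\int\rho\,x\cdot\nabla U\,dx=\int\big((x\cdot\nabla v)*\rho\big)\rho\,dx\le-I~.
\]
Thus the pseudoconformal energy $E_c:=\|J\phi\|_{L^2}^2+2t^2I$ satisfies
\begin{equation}\label{conf}
\dot E_c\le2tI~.
\end{equation}

\begin{proposition}\label{decay}
The coefficients $m$ and $w$ are continuous in $t$, in the $L^2$ and operator
norms respectively, and
\begin{align}
\|m(t)\|_{L^2}+\|w(t)\|_{op}&\le C(1+t)^{-3/2}~,\label{mw}\\
\sup_x\|v(x-\cdot)\phi(t)\|_{L^2}&\le C(1+t)^{-1}~.\label{hardy}
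\end{align}
\end{proposition}

\begin{proof}
Let $\gamma(t):=\|\nabla|\phi(t)|\|_{L^2}$. Then
\[
\gamma\le\|\nabla(e^{-i|x|^2/4t}\phi)\|_{L^2}=\frac{\|J\phi\|_{L^2}}{2t}
\le\frac{E_c^{1/2}}{2t}~.
\]
The Gagliardo-Nirenberg inequality gives $\|\phi\|_{L^4}^4\le C\gamma^3$, and
$I\le\|v\|_{L^1}\|\phi\|_{L^4}^4$. So \eqref{conf} implies both
\[
\dot E_c\le t^{-1}E_c\qquad\text{and}\qquad\dot E_c\le Ct^{-2}E_c^{3/2}~.
\]
For $t\ge1$, the first inequality gives $E_c\le Ct$. The second then gives
$E_c\le Ct^{1/2}$ and, used again, $\dot E_c\le Ct^{-5/4}$. Hence $E_c$ is
bounded. Since $\gamma\le\|\nabla\phi\|_{L^2}\le C$ on $[0,1]$, we obtain
$\gamma\le C(1+t)^{-1}$.

Now \eqref{hardy} is Hardy's inequality applied to $|\phi|$. By Young's
inequality, $\|U\|_{L^\infty}$ and $\|m\|_{L^2}$ are at most
$\|v\|_{L^2}\|\phi\|_{L^4}^2\le C\gamma^{3/2}$, and $\|w\|_{op}$ is at most
their sum. This proves \eqref{mw}. Continuity follows from the bilinear form
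of these bounds.
\end{proof}

\section{A priori estimates}
\label{apr}

We first describe the Gaussian vectors. Every symmetric $z\in L^2(\R^6)$ has a
Takagi decomposition
\begin{equation}\label{takagi}
z(x,y)=\sum_j\lambda_je_j(x)e_j(y)~,\qquad\lambda_j>0~,\quad e_j\text{ orthonormal}~.
\end{equation}
Indeed, $f\mapsto z\ov f$ is compact and self-adjoint on $L^2$ regarded as a
real Hilbert space, and it anticommutes with $i$; the $e_j$ are its
eigenvectors with positive eigenvalues.

Let $\D$ be the open set of symmetric $z\in L^2(\R^6)$ with $\|z\|_{op}<1$.
For $z\in\D$, define
\[
G(z):=\sum_{n\ge0}\frac{P(z)^n}{n!}\,\Omega~,\qquad
L(z):=-\sum_j\log(1-\lambda_j^2)~.
\]
The $\lambda_j$ are the singular values of $z$. Therefore $L(\ov z)=L(z)$ and
\begin{equation}\label{Lbounds}
\|z\|_{L^2}^2\le L(z)\le\frac{\|z\|_{L^2}^2}{1-\|z\|_{op}^2}~,\qquad
\|z\|_{op}^2\le1-e^{-L(z)}~.
\end{equation}

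\begin{lemma}\label{gauss}
The vector $G=G(z)$, $z\in\D$, has the following properties.
\begin{enumerate}
\item[(a)] $\|G\|_\F^4=e^{L(z)}$.
\item[(b)] If $L(z)\le M$, then $\|G_n\|\le Ce^{-\delta n}$, where
$C,\delta>0$ depend only on $M$.
\item[(c)] For bounded $b$ and symmetric $l\in L^2(\R^6)$,
\[
d\Gamma(b)G=P(bz+zb^T)G~,\qquad
P(\ov l)^*G=\big(P(zlz)+\tfrac12\tr(lz)\big)G~.
\]
\item[(d)] Along a $C^1$ curve $z(s)$ in $\D$, $G$ is $C^1$ and
$\partial_sG=P(\partial_sz)G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{takagi}, $P(z)=\frac12\sum\lambda_ja^*(e_j)^2$. The vectors
$\prod_ja^*(e_j)^{n_j}\Omega$ are orthogonal, with squared norms
$\prod_jn_j!$. Hence
\[
\|G\|_\F^2=\prod_j\sum_{n\ge0}\binom{2n}n\Big(\frac{\lambda_j}2\Big)^{2n}
=\prod_j(1-\lambda_j^2)^{-1/2}~,
\]
which is (a).

For (b), take $M>0$ and $\theta:=(1-e^{-M})^{1/4}<1$. By \eqref{Lbounds},
$\|z/\theta\|_{op}\le\theta$ and $L(z/\theta)\le M\theta^{-2}(1-\theta^2)^{-1}$.
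Since $G(z)_n=\theta^{n/2}G(z/\theta)_n$, (b) follows from (a).

For (c), put $z_x:=z(x,\cdot)$. From $[a_x,P(z)]=a^*(z_x)$ we get
\[
a_yG=a^*(z_y)G~,\qquad a_xa_yG=\big(z(x,y)+a^*(z_x)a^*(z_y)\big)G~.
\]
Integrate these against $b(x,y)a_x^*$ and $\frac12l(x,y)$, respectively.

The formula in (d) holds in each component because the operators $P(\cdot)$
commute. The sums over components converge locally uniformly in $s$, by (b),
\eqref{quad} and \eqref{Lbounds}.
\end{proof}

In place of \eqref{pair} we study the Riccati equation
\begin{equation}\label{ric}
S(\zeta)=m+\zeta\ov m\zeta~.
\end{equation}
By a solution we mean a function $\zeta(t)\in\D$ such that
$\tilde\zeta:=e^{it\Delta}\zeta e^{it\Delta}$ is $C^1$ in $L^2(\R^6)$ and
\begin{equation}\label{ode}
i\partial_t\tilde\zeta
=e^{it\Delta}\big(m+\zeta\ov m\zeta-w\zeta-\zeta w^T\big)e^{it\Delta}~.
\end{equation}
The kernel $\tilde\zeta=e^{it(\Delta_x+\Delta_y)}\zeta$ is symmetric and has
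the same singular values as $\zeta$. In the same way, when $e^{-itH_0}\psi(t)$
is $C^1$ in $\F$, we write $(i\partial_t+H_0)\psi$ for
$e^{itH_0}\,i\partial_t(e^{-itH_0}\psi)$. Define
\begin{equation}\label{defs}
\begin{gathered}
Q:=d\Gamma(\ov w)-P(\ov m)-P(\ov m)^*~,\\
\Psi:=G(\ov\zeta)/\|G(\ov\zeta)\|_\F~,\qquad
\chi_1:=-\tfrac12\Re\tr(m\ov\zeta)~.
\end{gathered}
\end{equation}
Since $w$ is self-adjoint, $Q$ is symmetric on vectors with exponentially
decaying components. The next theorem is the center of the proof.

\begin{theorem}\label{thm:apriori}
Let $\zeta$ solve \eqref{ric} on $[0,T)$. Then, on this interval,
\begin{gather}
L(\zeta(t))^{1/2}\le L(\zeta(0))^{1/2}+\int_0^t\|m\|_{L^2}\,ds~,\label{apriori}\\
(i\partial_t+H_0)\Psi=(Q-\chi_1)\Psi~.\label{bog}
\end{gather}
\end{theorem}

\begin{proof}
Put $z:=\ov\zeta$, $G:=G(z)$ and $\mu:=\frac12\tr(mz)$. The vector
$e^{-itH_0}G$ is the Gaussian whose kernel is the complex conjugate of
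$\tilde\zeta$. So Lemma~\ref{gauss}(d) and \eqref{ode}, followed by
Lemma~\ref{gauss}(c), give
\[
(i\partial_t+H_0)G=P\big(\ov wz+z\ov w^T-\ov m-zmz\big)G=(Q+\mu)G~.
\]
As $Q$ is symmetric, it follows that
\[
\frac d{dt}\log\|G\|_\F=\Im\mu~.
\]
Dividing $G$ by its norm thus replaces $\mu$ by $\Re\mu=-\chi_1$, which proves
\eqref{bog}. Also, by Lemma~\ref{gauss}(a) and \eqref{Lbounds},
\[
\frac d{dt}L(\zeta)=4\Im\mu\le2\|m\|_{L^2}\|\zeta\|_{L^2}
\le2\|m\|_{L^2}L(\zeta)^{1/2}~.
\]
Hence $\frac d{dt}(L+\epsilon)^{1/2}\le\|m\|_{L^2}$ for every $\epsilon>0$,
and \eqref{apriori} follows.
\end{proof}

\section{The global existence theorem for equation \eqref{pair}}
\label{exist}

We now solve \eqref{ric} and return to the unknown $k$. If
$k=\sum\kappa_je_j(x)e_j(y)$ as in \eqref{takagi}, then
\[
\zeta=\thh(k):=\ch(k)^{-1}\sh(k)=\sum_j\tanh(\kappa_j)\,e_j(x)e_j(y)~.
\]
Reading each formula in this basis, we see that $\thh$ maps the symmetric
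$L^2$ kernels bijectively onto $\D$, with inverse
$k=\sum_{n\ge0}(2n+1)^{-1}(\zeta\ov\zeta)^n\zeta$, and that
\begin{equation}\label{dict}
1+p=(1-\zeta\ov\zeta)^{-1/2}~,\qquad u=(1+p)\zeta~.
\end{equation}
Moreover, $L(\zeta)=2\sum\log\cosh\kappa_j\le\|k\|_{L^2}^2$.

\begin{theorem}\label{global}
Equation \eqref{ric} has a unique solution on $[0,\infty)$ with
$\zeta(0)=\thh(k_0)$. For all $t,n\ge0$,
\begin{equation}\label{uniform}
L(\zeta(t))\le C~,\qquad\|\Psi_n(t)\|\le Ce^{-\delta n}~,
\end{equation}
with $\delta>0$. The kernel $k:=\thh^{-1}(\zeta)$ satisfies {\rm(i)} and
{\rm(iii)}.
\end{theorem}

\begin{proof}
Equation \eqref{ode} is an ordinary differential equation in the Banach space
of symmetric $L^2$ kernels. Its right-hand side is continuous, and is bounded
and Lipschitz in $\tilde\zeta$ on bounded sets, uniformly in $t$. Picard's
theorem gives a unique maximal solution in $\D$. By \eqref{apriori} and
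\eqref{mw}, $L(\zeta)$ is bounded. By \eqref{Lbounds}, the solution therefore
stays in a bounded set at a positive distance from the boundary of $\D$, so it
is global. The bound on $\Psi_n$ follows from Lemma~\ref{gauss}(b), since
$\|G\|_\F\ge1$.

The kernel $q:=e^{it\Delta}\zeta\ov\zeta e^{-it\Delta}$ is the product of
$\tilde\zeta$ and its complex conjugate. So it is $C^1$ in trace norm, and
$\sup_t\|q\|_{op}<1$. We have
$\|\partial_t(q^n)\|_{\rm tr}\le n\|q\|_{op}^{n-1}\|\partial_tq\|_{\rm tr}$,
so the binomial series shows that
\[
\hat p:=e^{it\Delta}pe^{-it\Delta}=(1-q)^{-1/2}-1
\]
is $C^1$ in trace norm. Consequently
$W(p)=e^{-it\Delta}(i\partial_t\hat p)e^{it\Delta}+[w,p]$ is continuous in
trace norm. By \eqref{dict},
$e^{it\Delta}ue^{it\Delta}=(1+\hat p)\tilde\zeta$, and the product rule gives
\[
S(u)=W(p)\zeta+(1+p)S(\zeta)=(1+p)m+\big(W(p)+u\ov m\big)\zeta~.
\]
This is \eqref{pair}, and it shows that $S(u)$ is continuous in $L^2$.

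Each of the four terms of $d$ contains either $W(p)$ or two Hilbert-Schmidt
factors (compare \cite{XC}). Hence $d$ is continuous in trace norm, which
gives (iii).
\end{proof}

\section{Estimates for the cubic and quartic terms}
\label{er}

Here we bound $[A,V]\Psi$ and $V\Psi$, where $\Psi$ comes from
Theorem~\ref{global}. Because of \eqref{uniform}, any power of $n$ may be lost
on the $n$th component.

\begin{proposition}\label{cubic}
We have $\|[A,V]\Psi(t)\|_\F\le C(1+t)^{-1}$.
\end{proposition}

\begin{proof}
The commutation relations give $[A,V]=T+T^*$, where
\[
T:=\int v(x-y)\phi(y)\,a_y^*a_x^*a_x\,dx\,dy~.
\]
Explicitly, with a hat marking an omitted variable,
\[
T\psi_n=\frac1{\sqrt{n+1}}\sum_{i\ne j}v(x_i-x_j)\phi(x_j)\,
\psi_n(x_1,\dots,\widehat{x_j},\dots,x_{n+1})~.
\]
To bound the $L^2$ norm of a term, integrate first in $x_j$ and use
\eqref{hardy}. Thus $T$, from $n$ to $n+1$ particles, has norm at most
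$C(n+1)^{3/2}(1+t)^{-1}$, and so does its adjoint. Now sum over $n$, using
\eqref{uniform}.
\end{proof}

For the quartic term we use Kato's smoothing estimate \cite{KY,Simon}:
\begin{equation}\label{kato}
\int_\R\big\||x|^{-1}e^{it\Delta}f\big\|_{L^2(\R^3)}^2\,dt
\le C\|f\|_{L^2(\R^3)}^2~.
\end{equation}
It remains true on $\R^{3n}$ with the weight $|x_i-x_j|^{-1}$, and with $C$
independent of $n$. To see this, choose orthogonal coordinates that begin with
$(x_i-x_j)/\sqrt2$; the free flow in the remaining variables is unitary and
commutes with the weight. Duhamel's formula and Minkowski's inequality then
give, whenever $e^{-it\Delta}\psi_n$ is $C^1$ in $L^2(\R^{3n})$,
\begin{equation}\label{smooth}
\|V\psi_n\|_{L^2L^2}\le Cn^2\Big(\|\psi_n(0)\|_{L^2}
+\|(i\partial_t+\Delta)\psi_n\|_{L^1L^2}\Big)~.
\end{equation}
Here $L^rL^2$ means $L^r([0,\infty);L^2(\R^{3n}))$.

\begin{proposition}\label{quartic}
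The vector $\Psi(t)$ lies in the domain of $V$ for almost every $t$, and
$\int_0^\infty\|V\Psi(t)\|_\F^2\,dt\le C$.
\end{proposition}

\begin{proof}
By \eqref{bog}, $(i\partial_t+\Delta)\Psi_n=((Q-\chi_1)\Psi)_n$. The
right-hand side involves only $\Psi_n$ and $\Psi_{n\pm2}$, and
$|\chi_1|\le C\|m\|_{L^2}$. So \eqref{quad}, \eqref{mw} and \eqref{uniform}
give
\[
\|(i\partial_t+\Delta)\Psi_n(t)\|_{L^2}\le C(n+1)e^{-\delta n}(1+t)^{-3/2}~.
\]
By \eqref{smooth}, $\|V\Psi_n\|_{L^2L^2}\le C(n+1)^3e^{-\delta n}$, which is
summable in $n$.
\end{proof}

\section{The operators $e^{B}$ and $e^{\sqrt NA}$}
\label{expb}

It remains to connect $\Psi$ with the two unitary operators in \eqref{est}.
Both lemmas below are standard, and we include their proofs.

\begin{lemma}\label{ident}
If $k\in L^2(\R^6)$ is symmetric and $\zeta=\thh(k)$, then
\[
e^{-B(k)}\Omega=G(\ov\zeta)/\|G(\ov\zeta)\|_\F~.
\]
\end{lemma}

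\begin{proof}
Let $z(s):=\ov{\thh(sk)}$ for $0\le s\le1$. In the Takagi basis of $k$ we see
that $z$ is $C^1$, that $\partial_sz=\ov k-zkz$, and that $\tr(kz)$ is real.
By Lemma~\ref{gauss}(b) and \eqref{quad}, $G=G(z(s))$ lies in the domain of
$B=B(k)$. By parts (c) and (d) of that lemma,
\[
\partial_sG=P(\ov k-zkz)G=\big(-B+\tfrac12\tr(kz)\big)G~.
\]
Hence $e^{sB}G$ remains a positive multiple of its initial value $\Omega$.
Take $s=1$ and use that $e^B$ is unitary.
\end{proof}

The second lemma is the calculation of \cite{hepp,G-V,Rod-S}, also used in
paper I. Set
\[
\chi_0:=-\tfrac12I~,\qquad R:=N^{-1/2}[A,V]+N^{-1}V~.
\]

\begin{lemma}\label{weyl}
Let $\xi$ be a finite vector with components in $H^2$, and let
$\eta(t):=e^{\sqrt NA(\phi(t))}e^{itH_N}\xi$. Then $e^{-itH_0}\eta$ is $C^1$,
the components of $\eta$ and $V\eta$ decay exponentially, and
\begin{equation}\label{fluct}
(i\partial_t+H_0)\eta=(Q+N\chi_0+R)\eta~.
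\end{equation}
\end{lemma}

\begin{proof}
On finite vectors,
\begin{equation}\label{normal}
e^{\sqrt NA}=e^{-N\|\phi\|_{L^2}^2/2}\,e^{-\sqrt Na^*(\phi)}\,e^{\sqrt Na(\ov\phi)}~.
\end{equation}
The vector $e^{\sqrt Na(\ov\phi)}e^{itH_N}\xi$ is finite. Its components, like
$\phi$, are continuous in $H^2$ and $C^1$ in $L^2$. Expand the remaining
exponential, and note that $\partial_t$ and $H_0$ act on tensor products by the
product rule. It follows that the $n$th components of $\eta$, $\partial_t\eta$
and $H_0\eta$ are continuous in $t$, with norms at most $K^{n+1}/\sqrt{n!}$
on any bounded time interval. Here $K$ depends on $N$, $\xi$ and the interval.
By Hardy's inequality the same holds for $V\eta$. This gives the stated
regularity and justifies the following two identities on $\eta$.

Let $h:=i\phi_t=-\Delta\phi+U\phi$, so that
$\int\ov h\phi\,dx=\|\nabla\phi\|_{L^2}^2+I$. Recall that
$e^{\sqrt NA}a_xe^{-\sqrt NA}=a_x+\sqrt N\phi(x)$. Differentiating
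\eqref{normal} gives
\[
\big(i\partial_te^{\sqrt NA}\big)e^{-\sqrt NA}
=-\sqrt N\big(a^*(h)+a(\ov h)\big)-N\big(\|\nabla\phi\|_{L^2}^2+I\big)~.
\]
Substituting $a_x+\sqrt N\phi(x)$ for $a_x$ in $H_N$ gives
\begin{align*}
-e^{\sqrt NA}H_Ne^{-\sqrt NA}
={}&N\big(\|\nabla\phi\|_{L^2}^2+\tfrac12I\big)
+\sqrt N\big(a^*(h)+a(\ov h)\big)\\
&-H_0+Q+R~.
\end{align*}
The sum of these two operators, applied to $\eta$, is $i\partial_t\eta$. This
proves \eqref{fluct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k$ from Theorem~\ref{global}, so that (i) and (iii) hold. By
Lemma~\ref{ident}, $e^{-B}\Omega=\Psi$. Since $e^B$ is unitary,
$f_3=\|[A,V]\Psi\|_\F$ and $f_4=\|V\Psi\|_\F$. Propositions~\ref{cubic}
and~\ref{quartic}, with the Cauchy-Schwarz inequality, give
\[
\int_0^tf_3\,ds\le C\log(1+t)~,\qquad\int_0^tf_4\,ds\le C\sqrt t~.
\]
This proves (ii) and the second inequality in \eqref{est}.

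For the first, put $\Phi:=e^{-i\int_0^t(N\chi_0+\chi_1)ds}\,\Psi$. By
\eqref{bog},
\[
(i\partial_t+H_0)\Phi=(Q+N\chi_0)\Phi~.
\]
Let $\xi$ and $\eta$ be as in Lemma~\ref{weyl}. Then
$(\eta,\Phi)=(e^{-itH_0}\eta,e^{-itH_0}\Phi)$ is $C^1$. The symmetric operator
$Q+N\chi_0$ drops out of its derivative, leaving
\[
i\frac d{dt}(\eta,\Phi)=(R\eta,\Phi)=(\eta,R\Phi)
\]
for almost every $t$, by Proposition~\ref{quartic}. Integrating, and using
$\|\eta\|_\F=\|\xi\|_\F$, we obtain
\[
\big|\big(\xi,\,e^{-itH_N}e^{-\sqrt NA(\phi(t))}\Phi(t)-\bpsi_0\big)\big|
\le\|\xi\|_\F\int_0^t\Big(\frac{f_3}{\sqrt N}+\frac{f_4}N\Big)ds~.
\]
The vectors $\xi$ are dense in $\F$ and $e^{itH_N}$ is unitary, so the first
inequality in \eqref{est} follows.
\end{proof}

\end{document}
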